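\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb,mathtools,hyperref}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{corollary}[theo]{Corollary}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\N}{\mathbb N}
\newcommand{\cB}{\mathcal B}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\fm}{\mathfrak m}
\newcommand{\NP}{\mathsf{NP}}

\title{The complexity of Fuchs' problem for abelian groups of units}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{16U60, 20K01, 68Q17, 11N36, 03E15}
\keywords{Fuchs' problem; groups of units; NP-completeness; shifted primes; analytic sets}

\begin{document}
\begin{abstract}
Fuchs asked for a characterization of the groups of units of commutative rings. We determine how difficult this question is when no restriction is placed on the ring.

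For finitely generated abelian groups it is NP-complete under zero-error randomized reductions, and it is already so for finite groups. The least $r$ such that $T\times\Z^r$ is a group of units is known when the finite group $T$ is cyclic. We show that, under randomized reductions, it is NP-hard to compute when $T$ has two generators, and NP-hard to approximate in general. No conjecture on primes is assumed.

Finally, the countable abelian groups of units form a complete analytic set, so they admit no Borel characterization.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Background to the problem}
The theorems of Dirichlet on rings of integers and of Higman \cite{Hi} on group rings describe the units of a given ring. Problem 72 of Fuchs \cite{Fu} goes in the opposite direction. It asks which abelian groups are \emph{realizable}, that is, isomorphic to $A^*$ for some commutative ring $A$.

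The answer is known for finite cyclic groups, by Gilmer \cite{Gi} and Pearson and Schneider \cite{PS}, and for indecomposable groups, by Chebolu and Lockridge \cite{CL}. Del Corso and Dvornicich \cite{DD1,DD2} obtained necessary conditions and families of examples for finite abelian groups.

Del Corso \cite{DC} classified the finitely generated groups of units of domains, of torsion-free rings and of reduced rings. Her main theorem attaches to each finite abelian group $T$ of even order an explicit number $g(T)$, such that $T\times\Z^r$ is realized by a torsion-free ring exactly when $r\ge g(T)$. Del Corso and Stefanello \cite{DS} allowed nilpotent elements under a smallness condition on the Sylow subgroups of $T$. In particular they found all the realizable groups $T\times\Z^r$ with $T$ cyclic.

\subsection{The questions considered here}
For a finite abelian group $T$, let $\rho(T)\le\infty$ be the least $r$ such that $T\times\Z^r$ is realizable by some ring. All larger ranks then occur, so Fuchs' problem for finitely generated groups amounts to determining $\rho$.

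The number $g(T)$ can be read off at once from the primary decomposition of $T$. Is there a formula of this kind for $\rho(T)$? Failing that, is there a complete list of easily checked obstructions to realizability? Can the realizable groups be characterized without assuming finite generation? We answer the first two questions in the negative, under standard assumptions of complexity theory, and we prove that no Borel characterization exists for countable groups.

\subsection{Finitely generated groups: result and idea of proof}
A finitely generated abelian group is given by an integer matrix of relations. Theorems \ref{inNP} and \ref{hard} yield the following.

\smallskip
\noindent{\bf Theorem A: }{\sl Deciding whether a finitely generated abelian group is realizable belongs to $\NP$, and is $\NP$-complete under zero-error randomized reductions. This remains true for finite groups given with the factorization of their order.

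Hence there is no polynomial time criterion for realizability unless $\NP=\mathsf{ZPP}$, and no complete system of obstructions verifiable in polynomial time unless $\NP=\mathsf{coNP}$.}
\smallskip

For membership in $\NP$, the difficulty is that a ring generated by $T$ may have exponentially many components isomorphic to $\Z[i]$. We replace all of them by a twisted group ring, whose units are known, and we show that the rest of the ring has a short description.

For hardness, we construct groups which can only be realized by a product of $k$ finite fields, and we encode a matching problem in the choice of the fields. This requires primes $p_v$ and a common multiplier $w$ such that $1+wp_up_vp_t$ is prime exactly for a prescribed set of triples. Such simultaneous primality conditions would normally call for the prime tuples conjecture. We obtain them instead by gluing conditionally independent copies of a single random prime of this shape. An upper bound sieve shows that unwanted primes are unlikely to appear.

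The closest earlier hardness result is that of Contini, Croot and Shparlinski \cite{CCS}. Assuming a strong form of the prime tuples conjecture, they proved that it is $\NP$-complete to decide whether a finite set contains a value of Euler's function. The use of a common multiplier is familiar from \cite{AGP}. The gluing is the coupling form \cite{Sz} of dependent random choice \cite{FS}.

\subsection{The least rank: result and idea of proof}
Theorems \ref{hard} and \ref{two} show that $\rho$ cannot be efficiently approximated, and that it becomes hard immediately after the cyclic case solved in \cite{DS}.

\smallskip
\noindent{\bf Theorem B: }{\sl Let $T$ range over the finite abelian groups of even order, given with the factorization of $|T|$.

i) Unless $\NP=\mathsf{ZPP}$, no polynomial time algorithm distinguishes the case $\rho(T)=0$ from the case $\rho(T)\ge\exp((\log|T|)^{1/4})$.

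ii) Unless $\NP=\mathsf{RP}$, no polynomial time algorithm computes $\rho(T)$ for the groups $T$ with two generators.}
\smallskip

In (ii), the rank estimates of \cite{DC} force the ring to have a finite residue field of a special order. Congruences then eliminate the orders which do not encode a solution of a given Boolean formula.

Theorems A and B do not exclude a description of the realizable groups as products of groups from an explicit list, as in \cite[Thm 6.4]{DC}, and we do not classify the groups of units of finite local rings. They show that no such description can lead to an efficient test or to an efficiently computable formula.

\subsection{Countable groups: result and idea of proof}
In Theorem \ref{analytic} we prove the following.

\smallskip
\noindent{\bf Theorem C: }{\sl In the space of countable abelian groups, the realizable ones form a complete analytic set. In particular, this set is not Borel.}
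\smallskip

The main point is that a ring of characteristic $p^c$ whose units contain one Pr\"ufer $p$-group must contain infinitely many independent ones.

\section{Notation and preliminary results}

Rings are commutative, and have an identity unless we say otherwise. Non-commutative rings give no further abelian groups of units, since one can pass to the subring generated by the units. We write $C_n$ for the cyclic group of order $n$ and $\zeta_n$ for a primitive $n$-th root of unity.

\subsection{Reductions}
If $M$ is an $A$-module, the square-zero extension $A\ltimes M$ has group of units $A^*\times M$. So $\rho(T)=0$ whenever $C_2$ is a direct factor of $T$. Since $\F_2[x,x^{-1}]^*\cong\Z$, the group $T\times\Z^r$ is realizable if and only if $r\ge\rho(T)$. A finite ring is a product of local rings, and a finite local ring with maximal ideal $\fm$ and residue field $\F_q$ has group of units $C_{q-1}\times(1+\fm)$.

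\begin{lemma}\label{split}
If $\rho(T)<\infty$, then $T\times\Z^{\rho(T)}$ is realized by a ring $C\times B$ with $C$ finite and $B$ as follows. Either $B=0$, or $B$ has characteristic zero, is generated by its torsion units, and has a finite nilpotent torsion ideal $N$. In the latter case
$$B\otimes\Q\cong\prod_j\Q(\zeta_{n_j}),$$
where $n_j$ is the order of the image of $(B^*)_{tors}$ in the $j$-th factor. If all $n_j>2$, then $B^*$ has rank $\sum_j(\phi(n_j)/2-1)$.
\end{lemma}
\begin{proof}
Pass to the subring generated by $T$, whose additive group is finitely generated, and split it by \cite[Prop. 1]{PS}. The map $B^*\to(B/N)^*$ is onto with finite kernel. Now apply \cite[Prop. 4.2 and Cor. 4.5]{DC} to the torsion-free ring $B/N$.
\end{proof}

\subsection{Algorithms}\label{algs}
Linear algebra over $\Z$ and primality testing \cite{AKS} take polynomial time. A uniformly random integer in $[1,Z]$ can be generated together with its factorization in expected time polynomial in $\log Z$ \cite{Ka}.

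By \cite[Thms 1.2 and 1.4]{LS}, generators and defining relations can be computed in polynomial time for the group of roots of unity of a ring with additive group $\Z^n$, and for the group $1+I$, where $I$ is a nilpotent ideal of a finite ring. Here rings are given by their structure constants.

\subsection{Prime numbers}
We need the following classical facts. For the first three see \cite[Chapters 14, 20, 21]{Da}.
\begin{itemize}
\item[(P1)] For $q\le\exp(\sqrt{\log x})$ and $(r,q)=1$,
$$\psi(x;q,r)=\frac{x}{\phi(q)}-\frac{\chi(r)x^\beta}{\beta\phi(q)}+O\bigl(xe^{-c\sqrt{\log x}}\bigr),$$
with $c>0$ absolute. The middle term occurs only if a real character $\chi$ modulo $q$ has an exceptional real zero $\beta>1/2$.
\item[(P2)] (Siegel) A real zero $\beta$ of a real character of conductor $f>1$ satisfies $1-\beta\gg_\varepsilon f^{-\varepsilon}$.
\item[(P3)] (Landau, Page) At most one primitive real character of conductor at most $Q$ has a real zero larger than $1-c/\log Q$.
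\item[(P4)] If $m_1,\dots,m_s\le Z$ are distinct positive integers, the number of $z\le Z$ for which all the $1+m_iz$ are prime is $O_s\bigl(Z(\log\log Z/\log Z)^s\bigr)$.
\end{itemize}
The last bound follows from \cite[Thm 5.7]{HR}, because the singular series is $O_s((\Delta/\phi(\Delta))^s)$ with $\Delta=\prod_i m_i\prod_{i<j}|m_i-m_j|$.

\section{Finitely generated groups: short certificates}

\begin{theo}\label{inNP}
Realizability of finitely generated abelian groups is in $\NP$.
\end{theo}

If $M$ is a ring, possibly without identity, let $M^\circ$ be the group of those $m\in M$ for which $1+m$ is a unit of $\Z\oplus M$. Its operation is $m+m'+mm'$. A \emph{datum of rank $s$} for a finite abelian group $T$ consists of:
\begin{itemize}
\item[(D1)] a ring $M$, possibly without identity, whose torsion ideal $N$ is finite and nilpotent, and an identification of $M/N$ with a subring of finite index of a (possibly empty) product $\cO=\prod_j\Z[\zeta_{n_j}]$, where $n_j>2$ and $s=\sum_j(\phi(n_j)/2-1)$;
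\item[(D2)] a subgroup $K$ of $T$ and an isomorphism $\kappa\colon K\to(M^\circ)_{tors}$;
\item[(D3)] an action of $T$ on the additive group of $M$ with $t(mm')=(tm)m'$ for $t\in T$, and $km=m+\kappa(k)m$ for $k\in K$.
\end{itemize}
We require moreover that
\begin{itemize}
\item[(D4)] either $K=T$ and $M$ has an identity, or $T/K$ has exponent dividing $4$ and some $\iota\in T\setminus K$ of order $2$ acts on $M$ as $-1$.
\end{itemize}
The group $(M/N)^\circ$ embeds in $\cO^*$ and contains a congruence subgroup. So $M^\circ$ is finitely generated of rank $s$.

\begin{prop}\label{suff}
If $T$ has a datum of rank $s$, then $T\times\Z^s$ is realizable.
\end{prop}
\begin{proof}
In the first case of (D4), the ring $M$ realizes it. In the second case, (D3) makes $\Z[T]\oplus M$ a ring in which $M$ is an ideal. The elements
$$t(1+\iota),\qquad t(k-1-\kappa(k))\qquad(t\in T,\ k\in K)$$
annihilate $M$, so their additive span $I$ is an ideal. Put $A=(\Z[T]\oplus M)/I$.

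Let $S$ be a set of coset representatives of $\langle\iota\rangle\times K$ in $T$. Define an additive map $\theta\colon\Z[T]\oplus M\to M$ as the identity on $M$ and by
$$\theta(\sigma\iota^ek)=(-1)^e\sigma\kappa(k)\qquad(\sigma\in S,\ k\in K).$$
Since $\kappa(k'k)=\kappa(k')+k'\kappa(k)$, the map $\theta$ vanishes on $I$. Hence $M$ embeds in $A$, and $A/M=\Z[T/K]/(1+\iota)$ has $\Z$-basis $S$.

We find the units of $A/M$ by the usual argument for group rings; this twisted group ring also appears in \cite{LS}. The characters $\chi$ of $T/K$ with $\chi(\iota)=-1$ give homomorphisms $A/M\to\Z[i]$. If $u=\sum_{\sigma\in S}c_\sigma\sigma$ is a unit, then $|\chi(u)|=1$ for all of them. Averaging $|\chi(u)|^2$ gives $\sum c_\sigma^2=1$. So $(A/M)^*=T/K$.

It follows that $T$ embeds in $A^*$, that $A^*=T\cdot(1+M^\circ)$, and that $T\cap(1+M^\circ)=K$. By (D2) we get $A^*/T\cong\Z^s$.
\end{proof}

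\begin{prop}\label{nec}
Let $B\ne0$ be as in Lemma \ref{split}, with $B^*\cong T\times\Z^s$, and assume that $C_2$ is not a direct factor of $T$. Then $T$ has a datum of rank $s$ with
$$|N|\le|T|,\qquad \sum_j\phi(n_j)\le4s,\qquad |T|\cO\subseteq M/N.$$
\end{prop}
\begin{proof}
An element of order $2$ which is not a square generates a direct factor. So $-1$ is a square in $T$, and $4$ divides all the integers $n_j$ of Lemma \ref{split}.

Let $M$ be the kernel of the map from $B$ to the product of the fields with $n_j=4$. Let $\cO$ be the product of the rings $\Z[\zeta_{n_j}]$ with $n_j>4$. Put $K=T\cap(1+M)$ and $\kappa(k)=k-1$, and let $T$ act by multiplication. If no $n_j$ equals $4$, then $M=B$. Otherwise $T/K$ embeds in a power of $\langle i\rangle$ and we take $\iota=-1$. So (D2), (D3) and (D4) hold.

The inclusion $1+N\subseteq T$ gives the first bound. For $n_j>4$ we have $\phi(n_j)\ge4$, hence $\phi(n_j)\le4(\phi(n_j)/2-1)$, which gives the second. Finally, the primitive idempotents of $\Q[T]$ lie in $|T|^{-1}\Z[T]$, and $B$ maps onto each $\Z[\zeta_{n_j}]$. Therefore $|T|\cO\subseteq M/N$, and (D1) holds as well.
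\end{proof}

\begin{proof}[Proof of Theorem \ref{inNP}]
The Smith normal form writes the group as $T\times\Z^r$, with $r+\log|T|$ polynomially bounded. If $C_2$ is a direct factor of $T$, we accept.

Otherwise, by Lemma \ref{split} and the two propositions, the group is realizable if and only if
$$T\cong R_1^*\times\dots\times R_h^*\times T',$$
where the $R_i$ are finite local rings different from $\F_2$, and $T'$ is trivial or has a datum of rank at most $r$. The datum can be taken to satisfy the bounds of Proposition \ref{nec}. The certificate consists of the $R_i$ and the datum, described on generators.

It has polynomial length. Indeed, $|R_i|\le|R_i^*|^2$. The ring $\cO$ has rank at most $4r$, and $M/N$ has a basis whose coordinates in the power bases are at most $|T|$. Lifting it, we write the additive group of $M$ as $\Z^d\oplus N$. The free coordinates of the multiplication table, of the action and of $\kappa$ come from products of basis vectors and roots of unity in $\cO$, so they have polynomial length. The other coordinates are bounded by $|N|$.

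The verifier is given a polynomial time limit. It checks by linear algebra the ring axioms, (D1), (D3), (D4), and that $\kappa$ is a homomorphism. The roots of unity of $\Z\oplus M/N$ form the group $\{\pm1\}\times((M/N)^\circ)_{tors}$, and $N^\circ$ is generated by additive generators of the ideals $N,N^2,\dots$. So, by \S\ref{algs}, the verifier can compute generators and the order of $(M^\circ)_{tors}$. We add to the certificate preimages of these generators under $\kappa$. A comparison of orders then proves (D2).

For each $R_i$ we add its maximal ideal $\fm$, the factorization of $q-1$, where $q=|R_i/\fm|$, and an element of multiplicative order $q-1$ modulo $\fm$. The verifier checks these and the nilpotency of $\fm$. It thus knows that $R_i^*\cong C_{q-1}\times(1+\fm)$, and it computes this group by \S\ref{algs}. A last Smith normal form checks the decomposition of $T$.
\end{proof}

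\section{Hardness: preliminary results}

\subsection{Rings with a homocyclic Sylow 2-subgroup}

\begin{lemma}\label{char0}
Let $A$ have characteristic zero, and let the Sylow $2$-subgroup of $(A^*)_{tors}$ be a power of $C_{2^a}$, with $a\ge2$. Then $A$ contains $\Z[\zeta_{2^a}]$. In particular, $A^*$ has rank at least $2^{a-2}-1$.
\end{lemma}
\begin{proof}
The unit $-1$ has order $2$, so it is a $2^{a-1}$-th power. This gives a homomorphism $\Z[\zeta_{2^a}]\to A$. A non-zero kernel would contain a positive integer.
\end{proof}

From now until the end of Section \ref{sec:two}, we assume $a\ge6$ and put $b=\lfloor a/2\rfloor$.

\begin{lemma}\label{finite}
Let $C$ be a finite ring such that $C^*$ is generated by $k<2^{b-1}$ elements and has Sylow $2$-subgroup $C_{2^a}^{\,h}$.
\begin{enumerate}
\item The local factors of $C$ of residue characteristic $2$ are fields.
\item There are exactly $h$ other local factors. If $\F_q$ is the residue field of one of them, then $2^a$ exactly divides $q-1$.
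\item If a local factor of odd residue characteristic $p$ is not a field, then $p$ divides $|C^*|$ and $p\equiv\pm1\pmod{2^b}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $(R,\fm)$ be a local factor. The Sylow $2$-subgroup of $R^*$ is a power of $C_{2^a}$.

(1) Suppose that $2\in\fm\ne0$, and put $e=2^{a-1}$. We claim that there is $\pi\in\fm$ with $\pi^e\ne0$ and $2\in\pi^eR$. If $2=0$, take $\pi=u-1$ with $u\in1+\fm$ of order $2^a$. If $2\ne0$, take $\pi=u-1$ with $u^e=-1$, and recall that $2$ is associated to $(\zeta_{2^a}-1)^e$ in $\Z[\zeta_{2^a}]$.

Let $\nu>e$ be least with $\pi^\nu=0$, and let $I=\pi^{\nu-e/2}R$. Then $I^2=2I=0$ and $|I|\ge2^{e/2}$. So $1+I$ is elementary abelian of rank at least $2^{a-2}>k$, a contradiction.

(2) For odd $q$, the Sylow $2$-subgroup of $R^*$ is that of $\F_q^*$, which is cyclic and non-trivial.

(3) Let $q=p^\lambda$. The group $(1+\fm)/(1+\fm^2)\cong\fm/\fm^2$ is a non-zero $\F_q$-space. So $p$ divides $|C^*|$ and $\lambda\le k$. Now
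$$a\le v_2(p^{2\lambda}-1)=v_2(p^2-1)+v_2(\lambda)$$
gives $v_2(p^2-1)\ge b+1$.
\end{proof}

\subsection{Good multipliers}
We call a positive integer $z$ \emph{good} if it is odd, is divisible by no $2^j-1$ with $j$ prime, and has no prime factor congruent to $\pm1$ modulo $2^b$. We note that
\begin{equation}\label{mers}
\text{a prime $p\equiv5\pmod8$ divides no $2^j-1$ with $j$ prime,}
\end{equation}
because $p\ne3$ and $2$ is not a square modulo $p$.

Let $L$ be a large integer. We call an odd integer $h\le\exp(L^{1/3})$ \emph{$L$-regular} if no real character modulo $8ht$, with $t\le L^2$ odd, has a real zero larger than $1-L^{-1/2}$. Divisors of $L$-regular integers are $L$-regular.

\begin{lemma}\label{regular}
Fix $E>0$ and let $L$ be large. Every odd $h\le L^E$ is $L$-regular. Of two coprime odd integers $h_1,h_2\le\exp(L^{1/3})$, at least one is $L$-regular.
\end{lemma}
\begin{proof}
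The first claim follows from (P2). If neither $h_1$ nor $h_2$ is regular, then by (P3) the same primitive character is responsible for both. Its conductor divides $8h_1t_1$ and $8h_2t_2$, so it is at most $8t_1t_2\le8L^4$. This contradicts (P2).
\end{proof}

\begin{lemma}\label{density}
Let $L$ be large and $Z=2^L$. Let $d,R$ be coprime odd positive integers such that all prime factors of $R$ are $5$ modulo $8$,
$$2^adR\le\exp(L^{1/3}),\qquad RL^3\le2^b,$$
and $dR$ is $L$-regular. Let $c$ satisfy $(1+2^adc,R)=1$. Then there are at least $Z/(5RL)$ good integers $z\le Z$ with $z\equiv c\pmod R$ and $1+2^adz$ prime.
\end{lemma}
\begin{proof}
Let $t\le L^2$ be odd and prime to $R$. As $z$ runs over the odd multiples of $t$ congruent to $c$ modulo $R$, the number $1+2^adz$ runs over a reduced class modulo $2^{a+1}dtR$. Real characters to this modulus are induced from the modulus $8dtR$. By (P1) and regularity, the number of primes obtained with $z\le Z$ is
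$$(1+o(1))\frac{dZ}{\phi(dt)\phi(R)\log Z},$$
uniformly in $t$. For $t=1$ the main term is a number $X\ge Z/(RL)$. In general it is at most $X/\phi(t)$.

We discard the multiples of the numbers $t=2^j-1$ with $j$ prime, which are prime to $R$ by \eqref{mers}. Using $\phi(t)\ge\sqrt t$ for odd $t$, we find
$$\sum_{j\text{ prime}}\frac1{\phi(2^j-1)}\le\frac12+\frac16+\frac1{30}+\frac1{126}+\sum_{j\ge11\text{ odd}}\frac1{\sqrt{2^j-1}}<0.76.$$
So the values $t\le L^2$ remove at most $(0.76+o(1))X$ integers. Each $t$ with $L^2<t\le Z$ removes at most $Z/(Rt)+1$, for a total of $O(Z/(RL^2))$. In the same way, the primes $t\equiv\pm1\pmod{2^b}$ remove
$$O\bigl(ZL/(2^bR)+Z/2^b\bigr)=O\bigl(Z/(RL^2)\bigr)$$
integers. At least $(0.24-o(1))X$ remain.
\end{proof}

\section{Finite groups: the hardness theorem}

An instance of \emph{three-dimensional matching} consists of disjoint sets $U_1,U_2,U_3$ of size $n$ and a set $\cB\subseteq U_1\times U_2\times U_3$. One asks for a \emph{matching}, that is, a subset of $\cB$ covering each element of $U=U_1\cup U_2\cup U_3$ exactly once. The problem is $\NP$-complete even if the number $\deg u$ of triples containing $u$ satisfies $1\le\deg u\le3$ for all $u$ \cite[Problem SP1]{GJ}, and we assume this. By adding disjoint triples we may also assume that $n$ exceeds any fixed constant. This is the only effect of the ineffective constant in (P2).

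\begin{theo}\label{hard}
There is a randomized algorithm, running in expected polynomial time, which turns an instance of three-dimensional matching into a finite abelian group $T$ of even order, with the factorization of $|T|$. The following always hold.
\begin{enumerate}
\item If there is a matching, then $T\cong(\Z/m\Z)^*$ for a squarefree $m$.
\item If there is none, then $\rho(T)\ge\exp((\log|T|)^{1/4})$.
\end{enumerate}
\end{theo}

\begin{corollary}
Fuchs' problem for finite abelian groups is $\NP$-hard, under zero-error randomized reductions, in every class of rings containing the finite products of prime fields. In particular, this holds for finite rings and for reduced rings. \qed
\end{corollary}

Theorems \ref{inNP} and \ref{hard} imply Theorems A and B(i). For the claim on $\mathsf{coNP}$, note that a nondeterministic machine can guess a run of the algorithm of polynomial length, and that every run has a correct output.

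We first give the main argument. It rests on Proposition \ref{primes}, which is proved afterwards.

\subsection{Proof of Theorem \ref{hard}: the group}\label{group}
Define a hypergraph $\Gamma$ with vertex set
$$V=\{x_0,w_0\}\cup\{x_\beta,w_\beta:\beta\in\cB\}\cup\{y_u:u\in U\}.$$
Each $\beta=(u_1,u_2,u_3)\in\cB$ contributes the three edges
\begin{equation}\label{edges}
\{x_\beta,w_0,y_{u_1}\},\qquad\{x_0,w_\beta,y_{u_2}\},\qquad\{x_\beta,w_\beta,y_{u_3}\}.
\end{equation}
Put $\mu(x_0)=\mu(w_0)=n$, put $\mu(y_u)=\deg u-1$ for $u\in U_3$, and put $\mu(v)=1$ for all other vertices. With $k=|\cB|+n\le4n$, we have $\sum_v\mu(v)=3k$. A \emph{cover} is a list of $k$ edges containing each vertex $v$ exactly $\mu(v)$ times. Its edges are distinct, since each edge contains some $x_\beta$ or $w_\beta$.

A cover exists if and only if a matching does. Given a matching, take the first two edges in \eqref{edges} for its triples and the third edge for the other triples. Conversely, given a cover, consider the triples whose third edge is not used. Each $u\in U_3$ lies in exactly one of them. They are precisely the triples whose first edge is used, and also those whose second edge is used. So each $u\in U_1\cup U_2$ lies in exactly one of them as well.

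Set
$$L=n^{500},\qquad Z=2^L,\qquad a=\lfloor L^{1/3}\rfloor.$$
Let $\cP$ be the set of primes $p\equiv5\pmod8$ with $L^{60}<p\le2L^{60}$, so that $|\cP|\ge L^{59}$. Given an integer $z$ and primes $p_v$, we write, for a set $D$ of vertices,
$$q_D=1+2^az\prod_{v\in D}p_v.$$

\begin{prop}\label{primes}
One can find, in expected polynomial time, a good $z\le Z$ with its factorization, and distinct primes $p_v\in\cP$ $(v\in V)$ not dividing $z$, with the following property. If $D$ is an edge of $\Gamma$, then $q_D$ is prime. If $D\subseteq V$ is any other set with $|D|\le3$, then $q_D$ is not a prime power.
\end{prop}

Granting this, the algorithm outputs
$$T=C_{2^az}^{\,k}\times\prod_{v\in V}C_{p_v}^{\,\mu(v)}.$$
If $D_1,\dots,D_k$ is a cover, then $T\cong\prod_jC_{q_{D_j}-1}$ and the $q_{D_j}$ are distinct primes. This proves (1).

Suppose now that $\rho(T)<2^{a-2}-1$. By Lemmas \ref{split} and \ref{char0}, $T$ is the group of units of a finite ring. It is generated by $k<2^{b-1}$ elements, and no prime factor of $|T|$ is $\pm1$ modulo $2^b$. By Lemma \ref{finite} the ring is a product of fields, exactly $k$ of which have odd order. A factor $\F_{2^\lambda}$ with $\lambda>1$ would give a prime $j$ such that $2^j-1$ divides $z\prod_vp_v$. This is impossible by \eqref{mers}, as $z$ is good. Hence
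$$T\cong C_{q_1-1}\times\dots\times C_{q_k-1}$$
with prime powers $q_1,\dots,q_k$.

For each prime dividing $2z$, the Sylow subgroup of $T$ is homocyclic of rank $k$. Therefore $q_j=q_{D_j}$ for some $D_j\subseteq V$, and each $v$ lies in exactly $\mu(v)$ of these sets. Proposition \ref{primes} gives $|D_j|\ge3$, while $\sum_j|D_j|=3k$. So each $D_j$ has three elements and is an edge, and we have found a cover.

Thus, if there is no matching, $\rho(T)\ge2^{a-2}-1$. Since $\log|T|=O(nL)$, this proves (2). \qed

\subsection{Proof of Theorem \ref{hard}: the primes}
Put $\eta=n^{-4}$. Let $F$ be a finite hypergraph with $e\ge1$ edges, all of size three. We consider the points $(z,(p_v))$ of $\{1,\dots,Z\}\times\cP^{V(F)}$. A point is a \emph{solution} if $z$ is good and $q_D$ is prime for every edge $D$ of $F$.

A \emph{law on $F$} is a probability measure $\nu$ supported on the solutions. Let $f$ be its density with respect to the uniform probability on all points. We say that $\nu$ is \emph{spread} if
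$$\nu\bigl(f>\eta^{-(2e-1)}L^e\bigr)\le(2e-1)\eta.$$

Let $\nu_0$ be the uniform law on the solutions for a single edge. By Lemmas \ref{regular} and \ref{density}, with $R=1$, its density is at most $5L$. So $\nu_0$ is spread.

Let $\nu',\nu''$ be laws on $F',F''$, with densities $f',f''$. Assume that $S=V(F')\cap V(F'')$ contains no edge of either hypergraph. Assume also that the two laws have the same marginal on $(z,(p_v)_{v\in S})$, with density $f_S$. Their \emph{gluing along $S$} is the law on $F'\cup F''$ with density $f'f''/f_S$. Its marginals are $\nu'$ and $\nu''$, and the two parts are independent given the common variables.

\begin{lemma}\label{glue}
A gluing of two spread laws is spread.
\end{lemma}
\begin{proof}
The numbers of edges satisfy $e=e'+e''$. The event $f_S<\eta$ has probability at most $\eta$. Outside this event and the two exceptional events, the density is at most $\eta^{-(2e'-1)-(2e''-1)-1}L^e$. It remains to note that $(2e'-1)+(2e''-1)+1=2e-1$.
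\end{proof}

\begin{lemma}\label{nonedge}
Let $\nu$ be a spread law on a hypergraph $F$ with $e\le54$ edges and no isolated vertices. Let $D$ be a set of at most three vertices which is not an edge. With probability $1-O(\eta)$, the primes $p_v$ are distinct and do not divide $z$, and $q_D$ is not a prime power.
\end{lemma}
\begin{proof}
We bound the uniform measure of the solutions for which the conclusion fails. The points where two of the primes coincide, or where one of them divides $z$, have measure $O(L^{-59})$. Since $q_D\le Z^{1+o(1)}$, the points where $q_D$ is a perfect power have measure $O(Z^{-1/3})$.

If the $p_v$ are distinct, then $D$ and the edges of $F$ give $e+1$ distinct linear forms in $z$. By (P4) they are all prime for a proportion $O((\log L)^{55}L^{-e-1})$ of the values of $z$. This term dominates the previous two. So the probability of failure under $\nu$ is at most
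$$107\eta+O\bigl(\eta^{-107}(\log L)^{55}L^{-1}\bigr)=O(\eta).\qedhere$$
\end{proof}

\begin{proof}[Proof of Proposition \ref{primes}]
We build a law on a hypergraph containing $\Gamma$ in three steps.

First take $\nu_0$ on an edge $\{x,w,y\}$. Glue a copy of $\nu_0$ on $\{x_0,w,y\}$ along $\{w,y\}$, and then a copy on $\{x,w_0,y\}$ along $\{x,y\}$. Call the result $\nu_1$.

Next, for a non-empty $\cJ\subseteq\cB$, take one copy of $\nu_1$ for each $\beta\in\cJ$, with $x,w$ renamed $x_\beta,w_\beta$. Glue these copies along $\{x_0,w_0,y\}$, which is not an edge. Call the result $\nu_\cJ$. It is a marginal of $\nu_\cB$.

Finally, for $u\in U$ let $\cJ(u)$ be the set of triples containing $u$, and put
$$S_u=\begin{cases}
\{w_0\}\cup\{x_\beta:\beta\in\cJ(u)\}&\text{if }u\in U_1,\\
\{x_0\}\cup\{w_\beta:\beta\in\cJ(u)\}&\text{if }u\in U_2,\\
\{x_\beta,w_\beta:\beta\in\cJ(u)\}&\text{if }u\in U_3.
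\end{cases}$$
Take a copy of $\nu_{\cJ(u)}$ in which $y$ is renamed $y_u$ and the other vertices outside $S_u$ are replaced by new ones. Glue it to $\nu_\cB$ along $S_u$. This is allowed, since all the original edges contain $y$. Doing so for every $u$, we obtain a law $\nu$. By the choice of the sets $S_u$, the edges of its hypergraph which lie inside $V$ are exactly the edges \eqref{edges}.

Let $D\subseteq V$ be a non-edge with $|D|\le3$. Choose a non-empty $\cJ$ with $|\cJ|\le9$ which contains $\beta$ whenever $x_\beta$ or $w_\beta$ is in $D$, and contains $\cJ(u)$ whenever $y_u\in D$. Gluing to $\nu_\cJ$ only the copies with $y_u\in D$, we get a marginal of $\nu$. Its hypergraph contains $D$ and has at most $27+27$ edges, and it is spread by Lemma \ref{glue}. So Lemma \ref{nonedge} applies.

There are $O(n^3)$ such sets $D$, and they include all singletons and pairs. Hence a point drawn from $\nu$ has all the required properties with probability $1-O(1/n)$.

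It remains to draw from $\nu$. Choose a random factored $z\le Z$ and three random elements of $\cP$, and repeat until they form a solution for one edge. This takes at most $5L$ trials on average, and gives $z$ the correct distribution.

Given $z$, we list the solutions for one edge by $|\cP|^3$ primality tests. The laws $\nu_1$ and $\nu_{\cJ(u)}$ involve a bounded number of vertices. So, conditionally on $z$, they are tables of rational numbers computable in polynomial time. From these tables we draw the primes at $x_0,w_0,y$, then those at each pair $x_\beta,w_\beta$, and then those at the $y_u$. We check the required properties, and start again if one of them fails.
\end{proof}

\section{Torsion groups with two generators}\label{sec:two}

\begin{theo}\label{two}
Suppose that $\rho(T)$ can be computed in polynomial time for all finite abelian groups $T$ of even order with two generators, given with the factorization of $|T|$. Then $\NP=\mathsf{RP}$.
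\end{theo}

The algebraic part of the proof is the following.

\begin{prop}\label{threshold}
Let $z=\prod_pp^{e_p}>1$ be good. Let $m$ be a product of distinct primes congruent to $1$ modulo $2^a$, and assume that no $2^j-1$ with $j$ prime divides $zm$. Put
$$T=C_{2^az}\times C_{2^azm},\qquad g_p=\frac{\phi(2^ap^{e_p})}2-1,\qquad r_0=2^{a-2}-1+\sum_{p\mid z}g_p.$$
\begin{enumerate}
\item If $1+2^azd$ is prime for some $d\mid m$, then $\rho(T)\le r_0$.
\item If $\rho(T)\le r_0$, then $1+2^azd$ is a prime power for some $d\mid m$.
\end{enumerate}
\end{prop}
\begin{proof}
Since $z$ is good, it is prime to $m$.

(1) By \cite[Prop. 5.8]{DC}, the ring $\Z[\zeta_{2^a}]\times\prod_{p\mid z}\Z[\zeta_{2^ap^{e_p}}]$ has a subring $A$ with $(A^*)_{tors}\cong C_{2^az}$. The rank of $A^*$ is at most $r_0$. The primes dividing $m$ split completely in the first factor, so $M=\Z/(m/d)\Z$ is an $A$-module. With $q=1+2^azd$, the group of units of $\F_q\times(A\ltimes M)$ has torsion subgroup $T$.

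(2) Take $C\times B$ as in Lemma \ref{split}. By Lemma \ref{finite} and our assumption on $zm$, the local factors of $C$ of residue characteristic $2$ are copies of $\F_2$. By the same lemma, for $p\mid z$ the Sylow $p$-subgroup of $C^*$ comes entirely from the residue fields $\F_q$ of odd order. For each of these, $q-1$ is a multiple of $2^a$ and divides $2^azm$. So it suffices to find one with $z\mid q-1$.

If $B=0$, there are exactly two such fields, and $z\mid q-1$ for both.

Let $B\ne0$. Then there is at most one such field. So, for $p\mid z$, the Sylow $p$-subgroup of $(B^*)_{tors}$ is $C_{p^{e_p}}^{\,s_p}$ with $s_p\in\{1,2\}$. By Lemma \ref{char0}, $B$ contains $\Z[\zeta_{2^a}]$, and $2^a$ divides all the $n_j$.

For $p\mid z$, the $p$-part $N_p$ of $N$ is zero. Otherwise $N_p/(pN_p+N_p^2)$ would be a non-zero module over $\Z[\zeta_{2^a}]/(p)$. Its dimension over $\F_p$ would be at least the order of $p$ modulo $2^a$, which exceeds $2$ because $z$ is good. But this group is a quotient of $1+N_p\subseteq T$.

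Hence at least $s_p$ of the $n_j$ are divisible by $p^{e_p}$. By \cite[Lemma 2.9]{DC}, $\phi(n_j)/2-1$ is at least the sum of the $g_p$ with $p^{e_p}\mid n_j$. Therefore $\sum_{p\mid z}s_pg_p\le r_0$. Since each $g_p$ exceeds $2^{a-2}-1$, all the $s_p$ equal $1$. So $C^*$ contains $C_z$, and the required field exists.
\end{proof}

\begin{proof}[Proof of Theorem \ref{two}]
We decide the satisfiability of a formula with $n$ variables and at most $n$ clauses, each involving three distinct variables. We may assume $n$ large. As in \cite{CCS}, we rule out unwanted divisors by congruences. Put
$$a=n^2,\qquad L_1=n^7,\qquad L=n^{25},\qquad Z=2^L.$$

Consider the first $6n$ primes which are $5$ modulo $8$ and larger than $2^7$. Assign to each clause $\gamma$ a product $R_\gamma$ of two of them, using no prime twice, and let $R=\prod_\gamma R_\gamma$. Then $\log R=O(n\log n)$. We can do this in three ways with pairwise coprime values of $R$. For each of the three we perform the following two steps, with a polynomial bound on the number of trials.

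\emph{Step 1.} For $i=1,\dots,n$, search at random for a prime $\ell_i=1+2^az_i$, with $z_i\le2^{L_1}$, in the following class modulo $R$. Modulo $R_\gamma$, it is $2$, $4$ or $16$ if $i$ is the first, second or third variable of $\gamma$, and it is $1$ otherwise. We reject the primes already chosen for any of the three values of $R$, and those dividing some $2^j-1$ with $1\le j\le2L$. Only polynomially many primes are rejected. So, by Lemma \ref{density} with $d=1$, the search succeeds with high probability if $R$ is $L_1$-regular.

Put $m=\ell_1\cdots\ell_n$. A divisor $d$ of $m$ corresponds to the assignment which makes the $i$-th variable true when $\ell_i\mid d$. Modulo $R_\gamma$ we have $d\equiv2^j$, where $0\le j\le7$ records the values of the three variables of $\gamma$. Exactly one value $j_\gamma$ violates the clause. Define $c$ by
$$2^{a+j_\gamma}c\equiv-1\pmod{R_\gamma}\quad\text{for all }\gamma,$$
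and let $z\equiv c\pmod R$. If $d$ violates $\gamma$, then $R_\gamma$ divides $1+2^azd$, which is therefore not a prime power. If $d$ satisfies the formula, then $1+2^azd$ is prime to $R$.

\emph{Step 2.} Choose at random an integer $j$ with $\log_2R\le j\le L$, and a factored integer $z'\le2^{L-j}$. If $(z',R)=1$, choose at random an integer $P\in[2^j,2^{j+1})$ with $Pz'\equiv c\pmod R$. If $P$ is prime and $z=Pz'$ is good, then Proposition \ref{threshold} applies, because $zm<2^{2L}$. We know the factorization of $zm$, so we can compute $\rho(T)$ and $r_0$. We declare the formula satisfiable if $\rho(T)\le r_0$.

By Proposition \ref{threshold}(2), this declaration is never wrong. Suppose that the formula is satisfiable. By Lemma \ref{regular}, at least two values of $R$ are $L_1$-regular, and with high probability Step 1 succeeds for both. The two resulting numbers $mR$ are coprime and have $O(n^8)$ digits, so one of them is $L$-regular. Fix that one, and let $d\mid m$ correspond to a satisfying assignment.

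By Lemma \ref{density}, at least $Z/(5RL)$ good integers $z\le Z$ with $z\equiv c\pmod R$ make $1+2^azd$ prime. The number of integers up to $Z$ with all prime factors at most $2R$ is $O(Ze^{-u/2})$, where $u=\log Z/\log(2R)$ \cite[Thm III.5.1]{Te}. So at least $Z/(6RL)$ of our integers have a prime factor $P>2R$.

Each of these is produced in Step 2 with probability at least
$$L^{-1}\cdot2^{j-L}\cdot R\,2^{-j-1}=\frac R{2LZ},\qquad j=\lfloor\log_2P\rfloor.$$
By Proposition \ref{threshold}(1), one trial succeeds with probability at least $1/(12L^2)$. Polynomially many trials therefore suffice.
\end{proof}

\section{Countable groups}

The abelian group structures on $\N$ form a Polish space. A subset is \emph{complete analytic} if it is analytic and every analytic subset of a Polish space is its preimage under a Borel map. The trees on $\N$ with an infinite branch form a complete analytic set \cite[27.1]{Ke}.

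\begin{theo}\label{analytic}
The set of realizable countable abelian groups is complete analytic.
\end{theo}

\begin{lemma}\label{prufer}
Let $p$ be a prime and let $A$ be a ring with $p^cA=0$. If $A^*$ contains the Pr\"ufer group $C_{p^\infty}$, then it contains a divisible $p$-group of infinite rank.
\end{lemma}
\begin{proof}
Elements which are congruent modulo $p$ have the same $p^c$-th power. So lifting and raising to the power $p^c$ defines a homomorphism $\theta\colon(A/pA)^*\to A^*$. For the same reason, the image of $C_{p^\infty}$ in $(A/pA)^*$ is non-trivial. Hence there are $y_j\in A/pA$ with $y_1\ne0$, $y_1^p=0$ and $y_{j+1}^p=y_j$.

The $p$-group $W=\bigcup_j(1+y_j\F_p[y_j])$ is divisible, since $f(y_{j+1})^p=f(y_j)$ for $f\in\F_p[x]$. The nilpotency index $h$ of $y_j$ exceeds $p^{j-1}$, and $1+y_j^{\lceil h/2\rceil}\F_p[y_j]$ is elementary abelian of rank $\lfloor h/2\rfloor$. So $W$ has infinite rank. The divisible $p$-group $\theta(W)$ maps onto $W^{p^c}=W$, so it has infinite rank too.
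\end{proof}

\begin{proof}[Proof of Theorem \ref{analytic}]
A group $G$ is realizable if and only if there is an ideal $I$ of $\Z[G]$ such that $G\to(\Z[G]/I)^*$ is bijective. This is a Borel condition on $(G,I)$, so our set is analytic.

For completeness we use a ring version of the classical passage from trees to $p$-groups (see for example \cite{FrS}). Let $p=17$. For a non-empty tree $\cT$, let $R_\cT$ be the $\F_p$-algebra with generators $x_\sigma$, $\sigma\in\cT$, and relations
$$x_\emptyset=0,\qquad x_\tau^p=x_\sigma\quad\text{when $\tau$ is a child of $\sigma$}.$$
Adjoining the generators one at a time, we see that the monomials in the $x_\sigma$, $\sigma\ne\emptyset$, with exponents less than $p$ form a basis. The generators are nilpotent, so $R_\cT^*$ is the product of $C_{16}$ and a $p$-group. Put
$$G_\cT=R_\cT^*\times C_{p^\infty}.$$
These are infinite subgroups of the countable group attached to the full tree, and enumerating their elements makes $\cT\mapsto G_\cT$ a Borel map. We show that $G_\cT$ is realizable exactly when $\cT$ has an infinite branch.

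Along an infinite branch, the units $1+x_\sigma$ generate $C_{p^\infty}$. By Lemma \ref{prufer}, $R_\cT^*$ then has an infinite direct sum of copies of $C_{p^\infty}$ as a direct factor. So $G_\cT\cong R_\cT^*$.

Suppose that there is no infinite branch. The Frobenius image of $R_\cT$ is $R_{\cT'}$, where $\cT'$ consists of the root and the nodes having a child. Iterate this operation transfinitely, taking intersections at limit steps. By the description of the basis, intersections of trees correspond to intersections of rings, and we eventually reach $\F_p$. A divisible subgroup of $R_\cT^*$ lies in all these rings, so it is trivial. Thus the maximal divisible subgroup of $G_\cT$ is $C_{p^\infty}$.

Assume that $A^*\cong G_\cT$, with $A$ generated by its units. Since $G_\cT$ is a torsion group, Lemma \ref{char0} shows that $A$ has positive characteristic. So $A$ is a directed union of finite rings. Write $A=A_1\times A_2$, with $p$ nilpotent in $A_1$ and invertible in $A_2$. By Lemma \ref{prufer}, the subgroup $C_{p^\infty}$ projects trivially to $A_1^*$, so it lies in $A_2^*$.

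Let $u$ be an element of order $p$ in this subgroup. If $u-1$ were nilpotent, then $1+u+\dots+u^{p-1}$ would be a unit of $A_2$, forcing $u=1$. Hence $C_{p^\infty}$ embeds in $F^*$ for some residue field $F$ of $A_2$. The map $A_2^*\to F^*$ is onto, because units lift along surjections of finite rings.

The field $F$ contains a finite field $\F_q$ with $p\mid q-1$, and therefore also $\F_{q^p}$. The integer $(q^p-1)/(q-1)$ is odd, larger than $p$, and not divisible by $p^2$. So $F^*$ has an element of prime order different from $2$ and $p$. This is impossible in a quotient of $G_\cT$.
\end{proof}

\end{document}
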